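\documentclass{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Wish}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\title{Well-Conditioned Bases in Random Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random frame of $N$ vectors for a $d$-dimensional space, every $d$ of the vectors form a basis. We ask how well conditioned the best of these bases is. Goreinov, Tyrtyshnikov, and Zamarashkin conjectured in 1997 that every real Parseval frame contains a basis whose lower frame bound is at least $1/N$. When $d$ is proportional to $N$, the known guarantee is only of order $1/N^2$. We prove that a uniformly random real or complex Parseval frame satisfies the conjectured bound with probability tending to one as $N\to\infty$, uniformly in $d$. In the proportional regime we find the exact asymptotics of the optimum, which has order $1/N$, and we count the bases at each level below it. Those meeting the conjectured bound are exponentially numerous, yet form an exponentially small fraction of all bases. We also show that the least mean squared reconstruction error of a basis has order $N^{3/2}$. Finally, we prove for every real frame a sharp inequality which the conjecture predicts and which is false over $\C$. The conjecture itself remains open.
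\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\K$ be $\R$ or $\C$. A \emph{frame} for $\K^d$ is a spanning list of vectors $f_1,\dots,f_N$, which we arrange as the columns of a $d\times N$ matrix $F$. It is a \emph{Parseval frame} if $FF^*=\Id_d$, or equivalently if
\[
\sum_{i=1}^N|\langle v,f_i\rangle|^2=\|v\|^2\qquad\text{for all }v\in\K^d .
\]
A frame has \emph{full spark} if any $d$ of its vectors form a basis, so that any $d$ frame coefficients determine a signal. Needham and Shonkwiler~\cite{NS}, extending work of Cahill, Mixon, and Strawn~\cite{CMS}, proved that a random complex frame with prescribed spectrum and strongly admissible norms has full spark almost surely. They proposed a wider study of probabilistic questions about spaces of frames.

Full spark says nothing about stability. There are two natural quantitative questions, one about the worst basis in a frame and one about the best. The first governs the stability of real phase retrieval~\cite{BW}. We study the second, which arises whenever one is free to choose the $d$ coefficients, as in rank-revealing factorizations, skeleton approximation, and empirical interpolation~\cite{HP,GTZ,DG}. The central open problem is the hypothesis of Goreinov, Tyrtyshnikov, and Zamarashkin~\cite{GTZ}, which we call the \emph{GTZ conjecture}: every real Parseval frame of $N$ vectors contains a basis with lower frame bound at least $1/N$.

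A basis of maximal volume has lower frame bound at least $1/(d(N-d)+1)$~\cite{HP,GTZ}. Restricted invertibility~\cite{SS} reaches $1/N$, but only for a subset which falls short of a basis by about $\sqrt d$ vectors. Nesterenko found families attaining $1/N$ and observed that the bound fails over $\C$~\cite{Nes1,Nes2}, and Sengupta and Pautov recently proved the case $d=2$~\cite{SP}. For $d$ proportional to $N$, we know of no earlier result which improves the exponent in $N^{-2}$, even for random frames. A basis chosen without looking at a random frame does have lower frame bound of order $N^{-2}$.

We prove three results.
\begin{itemize}
\item Theorem~\ref{thm:main} determines, to leading order, the lower frame bound of the best basis in a random Parseval frame. It follows that the GTZ bound holds with probability tending to one, uniformly in the dimension, and that its order $1/N$ is attained by typical frames as well as by special ones.
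\item Theorem~\ref{thm:HS} shows that the least mean squared error $\|F_S^{-1}\|_{\HS}^2$ of a basis $F_S$ in a random frame has order $N^{3/2}$. The general upper bound is $d(N-d+1)$~\cite{AB}.
\item Theorem~\ref{thm:LW} applies to every real frame. It is a sharp inequality which would follow from the GTZ conjecture and which fails for complex frames. It extends the length--width inequality of Moore and Shannon~\cite{MS} from graphs to all real matrices.
\end{itemize}
We do not prove the GTZ conjecture for every frame.

\paragraph{Notation and statement of the main theorem.}
Put $\beta=1$ if $\K=\R$ and $\beta=2$ if $\K=\C$. A \emph{random Parseval frame} is drawn from the normalized Hausdorff measure on $\{F\in\K^{d\times N}:FF^*=\Id_d\}$, which is the invariant probability measure on this Stiefel manifold. The letter $S$ always denotes a $d$-element subset of $\{1,\dots,N\}$, and $F_S$ is the matrix of the corresponding columns. Its lower frame bound is
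\[
\sigma_S^2:=\lambda_{\min}(F_SF_S^*).
\]
For $0<p<1$, let
\[
H(p):=-p\log p-(1-p)\log(1-p),\qquad x_*(p):=\frac{2H(p)}{\beta\,p(1-p)} .
\]
An event holds \emph{with high probability} if its probability tends to $1$.

\begin{thm}\label{thm:main}
Let $N\to\infty$ with $d/N\to p\in(0,1)$, and let $F$ be a random Parseval frame of $N$ vectors in $\K^d$. For $x>0$, let $Z(x)$ be the number of sets $S$ with $\sigma_S^2\ge x/N$.
\begin{enumerate}
\item If $x>x_*(p)$, then $Z(x)=0$ with high probability.
\item If $x<x_*(p)$, then $\frac1N\log Z(x)\to H(p)-\frac\beta2\,p(1-p)\,x>0$ in probability.
\end{enumerate}
In particular, $N\max_S\sigma_S^2\to x_*(p)$ in probability.
\end{thm}

For real frames of redundancy two, the best basis therefore has lower frame bound about $(8\log 2)/N$. The bases meeting the GTZ bound make up a fraction $e^{-N/8+o(N)}$ of all bases.

\begin{cor}\label{cor:GTZ}
Over both $\R$ and $\C$, a random Parseval frame satisfies
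\[
\min_{1\le d<N}\ \PP\Bigl(\max_S\sigma_S^2>\frac1N\Bigr)\longrightarrow1\qquad\text{as }N\to\infty .
\]
\end{cor}

\paragraph{Structure of the paper.}
Section~\ref{sec:wishart} recalls facts about Wishart matrices and compares a Wishart matrix with its translate by a multiple of the identity. Section~\ref{sec:plant} uses this translation to plant a well-conditioned basis in a Gaussian frame, and then shows by a second moment argument that such bases occur without planting. Section~\ref{sec:proof} proves the main theorem, its corollary, and the result on mean squared error. Section~\ref{sec:LW}, which is independent of the others, treats arbitrary real frames. Section~\ref{sec:discussion} lists some open questions.

\section{Wishart Matrices and Their Translates}\label{sec:wishart}

\subsection{Background}

A \emph{Gaussian matrix} has independent standard real or complex normal entries, with $\E|g|^2=1$. For $k\le n$, the \emph{Wishart law} $\Wish(k,n)$ is the law of $GG^*$, where $G$ is a $k\times n$ Gaussian matrix. Its density on the positive definite cone is
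\begin{equation}\label{eq:density}
f(W)=f_{k,n}(W)\ \propto\ (\det W)^{a}\,e^{-\frac\beta2\tr W},\qquad a=\tfrac\beta2(n-k+1)-1,
\end{equation}
and we set $f=0$ off the cone. Any $j\times j$ principal submatrix has law $\Wish(j,n)$. We use the following standard facts about $W\sim\Wish(k,n)$.

\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W1} If $n-k\ge4$, then by \cite{vR,MK}
\[
\E\tr W^{-2}=\frac{k(n-1)}{(n-k)(n-k-1)(n-k-3)}\ \ \text{over }\R,\qquad
\E\tr W^{-2}=\frac{kn}{(n-k)((n-k)^2-1)}\ \ \text{over }\C .
\]
\item\label{W2} If $n\to\infty$ and $k/n\to q\in[0,1)$, then the extreme eigenvalues of $W/n$ converge in probability to $(1\pm\sqrt q)^2$. If $q>0$, this and the Marchenko--Pastur law give $\frac{n^2}{k}\tr W^{-2}\to(1-q)^{-3}$ in probability~\cite{BS}.
\item\label{W3} If $k=n\to\infty$, then $\lambda_{\min}(W)\ge n^{-2}$ with high probability~\cite{Ed}.
\item\label{W4} Let $h_1$ be a nondecreasing and $h_2$ a nonincreasing function of the ordered eigenvalues, with $h_1$ bounded and $h_2$ integrable. Then $\E[h_1h_2]\le\E h_1\,\E h_2$. This is the FKG inequality~\cite{KR}. It applies because the eigenvalue density, a product of one-variable factors with $\prod_{i<j}(\lambda_j-\lambda_i)^\beta$, is log-supermodular on the lattice $\{0<\lambda_1\le\dots\le\lambda_k\}$.
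\end{enumerate}

\subsection{Translating by the Identity}

For a function $h$ of a positive definite matrix, write $\partial h(W)=\frac{d}{d\tau}\big|_{\tau=0}h(W+\tau\Id)$. Define
\[
U:=-\partial\log f=\tfrac\beta2k-a\tr W^{-1},\qquad J:=\partial U=a\tr W^{-2}.
\]
If $n-k\ge4$, then $a>0$, so $U$ is increasing and $J$ is decreasing in the eigenvalues. By \ref{W1},
\begin{equation}\label{eq:EJ}
\E J\le\frac\beta2\,\frac{kn}{(n-k-3)^2},\qquad\text{and}\qquad
\E J\to I(q):=\frac\beta2\,\frac{q}{(1-q)^2}\quad\text{if }n\to\infty,\ \frac kn\to q<1 .
\end{equation}

\begin{lem}\label{lem:parts}
Suppose $n-k\ge4$. If $h$ is bounded and $C^1$, and $|\partial h|\le CJ$ for some constant $C$, then $\E[Uh]=\E[\partial h]$. Moreover,
\[
\E U^2\le\E J\qquad\text{and}\qquad\PP(U\ge u)\le\exp\Bigl(-\frac{u^2}{2\,\E J}\Bigr)\quad\text{for }u\ge0 .
\]
\end{lem}

\begin{proof}
Each line parallel to $\Id$ meets the cone in a ray. The function $fh$ tends to zero at both ends of the ray, since $a>0$. Its derivative $\partial(fh)=f\,(\partial h-Uh)$ is integrable over the cone, so Fubini's theorem gives the identity.

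Taking $h=R\tanh(U/R)$ gives $\E[Uh]\le\E J$. Letting $R\to\infty$ gives the bound on $\E U^2$.

For $s\ge0$ the function $e^{sU}$ is bounded and nondecreasing. By the identity and \ref{W4},
\[
\frac{d}{ds}\E e^{sU}=s\,\E[Je^{sU}]\le s\,\E J\;\E e^{sU}.
\]
Hence $\E e^{sU}\le e^{s^2\E J/2}$, and Markov's inequality gives the tail bound.
\end{proof}

Fix $t>0$. The likelihood ratio of the law of $W+t\Id$ with respect to the law of $W$ is
\begin{equation}\label{eq:Lambda}
\Lambda_{k,n}(W):=\frac{f(W-t\Id)}{f(W)}=e^{\frac\beta2tk}\,\det(\Id-tW^{-1})^{a}\;\mathbf 1_{\{W\succ t\Id\}} .
\end{equation}
We set $\Lambda_{0,n}=1$. The next proposition shows that the two laws are hard to distinguish as long as $k/n$ stays away from $1$.

\begin{prop}\label{prop:shift}
Let $W\sim\Wish(k,n)$.
\begin{enumerate}[label=(\alph*)]
\item If $n-k\ge4$, then $\E\Lambda_{k,n}(W)^2\le e^{t^2\E J}$.
\item If $n\to\infty$ and $k/n\to q\in(0,1)$, then $\Lambda_{k,n}(W)$ converges in distribution to a strictly positive random variable with second moment $e^{t^2I(q)}$.
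\end{enumerate}
\end{prop}

\begin{proof}
(a) For $s\ge0$, let
\[
h_s(W):=\frac{f(W)}{f(W+s\Id)}=e^{\frac\beta2sk}\prod_i\Bigl(1+\frac s{\lambda_i}\Bigr)^{-a},\qquad M(s):=\E h_s .
\]
The function $h_s$ is bounded and nondecreasing in the eigenvalues. A translation of the variable of integration shows that $\E\Lambda_{k,n}^2=M(t)$.

Put $D_s:=U(W+s\Id)-U(W)$, so that $0\le D_s\le sJ$. Then
\[
\partial h_s=h_sD_s,\qquad\frac{d}{ds}h_s=h_s\,(U+D_s).
\]
Lemma~\ref{lem:parts} gives $\E[Uh_s]=\E[h_sD_s]$. By \ref{W4},
\[
M'(s)=2\,\E[h_sD_s]\le2s\,\E[h_sJ]\le2s\,\E J\cdot M(s).
\]
Since $M(0)=1$, the claim follows.

(b) By \ref{W2}, $J\to I(q)$ in probability. Since $J\ge0$ and $\E J\to I(q)$, the convergence also holds in $L^1$. Let $\psi(s)=\E e^{isU}$. Lemma~\ref{lem:parts} gives
\[
\psi'(s)=-s\,\E[Je^{isU}]=-sI(q)\psi(s)+O\bigl(|s|\,\E|J-I(q)|\bigr).
\]
So $\psi(s)\to e^{-I(q)s^2/2}$, and $U$ converges in distribution to a centered normal variable $\xi$ of variance $I(q)$.

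With high probability all eigenvalues of $W$ exceed a fixed multiple of $n$. On this event, expanding the logarithm of \eqref{eq:Lambda} gives
\[
\log\Lambda_{k,n}=tU-\tfrac12t^2J+O(1/n).
\]
Thus $\Lambda_{k,n}$ converges in distribution to $\exp(t\xi-\frac12t^2I(q))$, whose second moment is $e^{t^2I(q)}$.
\end{proof}

\section{Bases in a Gaussian Frame}\label{sec:plant}

Let $G$ be a $d\times N$ Gaussian matrix. Then $F=(GG^*)^{-1/2}G$ is a random Parseval frame, and we use this model from now on. For a set $T$ of columns, write $W_T:=G_TG_T^*$. We have
\begin{equation}\label{eq:dictionary}
\sigma_S^2\ge\delta\iff W_S\succeq\delta\,GG^*,\qquad\text{and}\qquad\|F_S^{-1}\|_{\HS}^2=\tr\bigl(W_S^{-1}GG^*\bigr).
\end{equation}

\subsection{A Single Basis}

The first estimate is a version of Edelman's computation of the law of the least singular value of a complex Gaussian matrix~\cite{Ed}.

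\begin{prop}\label{prop:one}
For $0<\delta<1$, we have $\PP(\sigma_S^2\ge\delta)\le(1-\delta)^{\beta d(N-d)/2}$.
\end{prop}

\begin{proof}
For $k=n=d$, the exponent in \eqref{eq:density} is $a=\frac\beta2-1\le0$. So if $X\succ0$ and $B\succeq0$, then $f(X+B)\le f(X)e^{-\frac\beta2\tr B}$. Integrating over $X$ gives $\PP(W_S\succeq B)\le e^{-\frac\beta2\tr B}$.

By \eqref{eq:dictionary}, the event in question is $W_S\succeq\kappa W_{S^c}$, where $\kappa=\delta/(1-\delta)$. The two sides are independent, and $\beta\tr W_{S^c}$ is a chi-squared variable with $\beta d(N-d)$ degrees of freedom. The probability is therefore at most $\E e^{-\frac\beta2\kappa\tr W_{S^c}}=(1+\kappa)^{-\beta d(N-d)/2}$.
\end{proof}

\subsection{Planting a Basis}

For the rest of this section, $t>0$ is fixed and $d/N\to p\in(0,1)$. Define the weight
\[
w_S:=\Lambda_{d,d}(W_S).
\]
It has mean $1$ and vanishes unless $W_S\succ t\Id$. Let $\QQ_S$ be the probability measure with density $w_S$ with respect to the law of $G$.

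Under $\QQ_S$, the matrix $W_S$ is distributed as $t\Id+W$ with $W\sim\Wish(d,d)$, and $G_{S^c}$ is an independent Gaussian matrix. The weight depends only on the spectrum of $W_S$, so we also have $w_S=\Lambda_{d,d}(G_S^*G_S)$. Hence the Gram matrix $G_S^*G_S$ has the law of $t\Id+W$ as well. Each of these two descriptions yields an exact formula.

\begin{lem}\label{lem:conditional}
We have $\E[w_S\mid GG^*]=\Lambda_{d,N}(GG^*)$. If $|S\cap S'|=c$, then $\E[w_Sw_{S'}]=\E\Lambda_{c,d}(X)^2$, where $X\sim\Wish(c,d)$.
\end{lem}

\begin{proof}
The conditional expectation of $w_S$ given a statistic is the likelihood ratio of the law of that statistic under $\QQ_S$ with respect to its original law. Under $\QQ_S$, the matrix $GG^*=W_S+W_{S^c}$ is $t\Id$ plus a $\Wish(d,N)$ matrix. This proves the first formula.

Let $T=S\cap S'$. Under $\QQ_S$, the principal submatrix $G_T^*G_T$ of $G_S^*G_S$ is $t\Id$ plus a $\Wish(c,d)$ matrix. Both $w_S$ and the Gaussian law are invariant under left multiplication by unitary matrices. So $\E[w_S\mid G_T]$ depends only on $G_T^*G_T$, and therefore equals $\Lambda_{c,d}(G_T^*G_T)$. The same holds for $S'$. Given $G_T$, the weights $w_S$ and $w_{S'}$ are independent, which proves the second formula.
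\end{proof}

Next we check that the planted basis remains well conditioned when $G$ is normalized to a Parseval frame.

\begin{lem}\label{lem:planted}
Fix $\epsilon>0$, and let $E_S$ be the event that
\[
w_S\le e^{\frac\beta2td+\epsilon N},\qquad N\sigma_S^2\ge\frac t{1-p}-\epsilon,\qquad\tr W_S^{-1}\le\Bigl(2+\frac2t\Bigr)\sqrt d .
\]
Then $\QQ_S(E_S)\to1$.
\end{lem}

\begin{proof}
Write $W_S=t\Id+W$, and let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $W$. Let $m=\lceil\sqrt d\,\rceil$, and let $W'\sim\Wish(d-m,d)$ be a principal submatrix of $W$.

For $W'$ we have $a\sim\frac\beta2\sqrt d$, and $\E U^2=O(d)$ by Lemma~\ref{lem:parts} and \eqref{eq:EJ}. Hence $d^{-1/2}\tr (W')^{-1}\to1$ in probability. By Cauchy interlacing, with high probability
\begin{equation}\label{eq:tail}
\sum_{i>m}\lambda_i^{-1}\le\tr(W')^{-1}\le2\sqrt d .
\end{equation}
The third condition follows, since $\tr W_S^{-1}\le m/t+\sum_{i>m}\lambda_i^{-1}$.

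For the first condition, \eqref{eq:tail} and \ref{W3} give, with high probability,
\[
\log w_S-\tfrac\beta2td=\bigl(1-\tfrac\beta2\bigr)\sum_i\log\Bigl(1+\frac t{\lambda_i}\Bigr)\le m\log(1+td^2)+2t\sqrt d=o(N).
\]

For the second, let $\Pi$ project onto the eigenvectors of $W$ with eigenvalue at most $d^{1/4}$. By \eqref{eq:tail}, its rank is at most $m+2d^{3/4}$ with high probability. Also $W_S^{-1}\preceq t^{-1}\Pi+d^{-1/4}\Id$. By \eqref{eq:dictionary},
\[
\sigma_S^{-2}=1+\bigl\|G_{S^c}^*W_S^{-1}G_{S^c}\bigr\|\le1+t^{-1}\|\Pi G_{S^c}\|^2+d^{-1/4}\|G_{S^c}\|^2 .
\]
The matrix $G_{S^c}$ is Gaussian and independent of $\Pi$. So \ref{W2} shows that $\|\Pi G_{S^c}\|^2\le(1+o(1))(N-d)$ and $\|G_{S^c}\|^2=O(N)$ with high probability. Thus $\sigma_S^{-2}\le(1+o(1))(1-p)N/t$.
\end{proof}

\subsection{The Second Moment}

The second moment of the average weight exceeds $1$ by a constant factor, so by itself it would only give a probability bounded away from zero. We show that the frame operator $GG^*$ accounts for all of this variance. The strategy is that of small subgraph conditioning, due to Robinson and Wormald~\cite{RW}; see also~\cite{Jan}, and~\cite{ALS} for its use on the symmetric perceptron. It succeeds here because two aspect ratios agree. Two random sets $S,S'$ share about $pd$ columns, and $pd/d$ has the same limit as $d/N$.

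\begin{prop}\label{prop:existence}
Suppose that $\frac\beta2pt+2\epsilon<H(p)$. With high probability, there are at least
\[
\exp\Bigl(N\bigl(H(p)-\tfrac\beta2pt-2\epsilon\bigr)\Bigr)
\]
sets $S$ for which $W_S\succ t\Id$ and $E_S$ holds.
\end{prop}

\begin{proof}
Put
\[
\widetilde w_S:=w_S\mathbf 1_{E_S},\qquad Y:=\binom Nd^{-1}\sum_S\widetilde w_S,\qquad L:=\E[Y\mid GG^*].
\]
By Lemmas~\ref{lem:conditional} and~\ref{lem:planted}, the difference $\Lambda_{d,N}(GG^*)-L$ is nonnegative and has mean $1-\QQ_S(E_S)\to0$. By Proposition~\ref{prop:shift}(b), $L$ converges in distribution to a strictly positive random variable. Fatou's lemma then gives
\begin{equation}\label{eq:lower}
\liminf\E L^2\ge e^{t^2I(p)} .
\end{equation}

Now $\E Y^2$ is the mean of $\E[\widetilde w_S\widetilde w_{S'}]$ over independent uniform choices of $S$ and $S'$. Let $c=|S\cap S'|$. Recall that $\binom Nd=e^{NH(p)+o(N)}$, and choose $\eta\in(0,1-p)$ so small that, for large $N$,
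\[
\sum_{j\le\eta d}\binom dj\binom{N-d}j\le e^{\epsilon N}.
\]

The pairs with $c\ge(1-\eta)d$ have probability at most $\binom Nd^{-1}e^{\epsilon N}$. For each of them, $\E[\widetilde w_S\widetilde w_{S'}]\le e^{\frac\beta2td+\epsilon N}\,\E w_{S'}$ by the definition of $E_S$. Their total contribution is at most
\[
\exp\Bigl(N\bigl(\tfrac\beta2pt+2\epsilon-H(p)\bigr)+o(N)\Bigr)\longrightarrow0 .
\]

For the remaining pairs, Lemma~\ref{lem:conditional}, Proposition~\ref{prop:shift}(a), and \eqref{eq:EJ} give
\[
\E[\widetilde w_S\widetilde w_{S'}]\le\E[w_Sw_{S'}]\le\exp\Bigl(\frac\beta2\,\frac{t^2cd}{(d-c-3)^2}\Bigr).
\]
The right side is bounded uniformly for $c<(1-\eta)d$. The overlap $c$ is hypergeometric, so $c/d\to p$ in probability. By bounded convergence,
\begin{equation}\label{eq:upper}
\limsup\E Y^2\le e^{t^2I(p)} .
\end{equation}

Since $L$ is a conditional expectation of $Y$, \eqref{eq:lower} and \eqref{eq:upper} give $\E(Y-L)^2=\E Y^2-\E L^2\to0$. So $Y$ also converges in distribution to a strictly positive variable. In particular $Y\ge1/N$ with high probability. Each $\widetilde w_S$ is at most $e^{\frac\beta2td+\epsilon N}$, so at least $N^{-1}\binom Nd e^{-\frac\beta2td-\epsilon N}$ of them are nonzero. This exceeds the stated number when $N$ is large.
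\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{The Lower Frame Bound}

By Proposition~\ref{prop:one},
\begin{equation}\label{eq:first}
\E Z(x)\le\binom Nd\Bigl(1-\frac xN\Bigr)^{\beta d(N-d)/2}=\exp\Bigl(N\bigl(H(p)-\tfrac\beta2p(1-p)x\bigr)+o(N)\Bigr).
\end{equation}
We take the two parts of Theorem~\ref{thm:main} in turn.

\begin{enumerate}[leftmargin=*]
\item \emph{If $x>x_*(p)$, then $Z(x)=0$ with high probability.}
\begin{proof}
The right side of \eqref{eq:first} tends to zero.
\end{proof}

\item \emph{If $x<x_*(p)$, then $\frac1N\log Z(x)\to H(p)-\frac\beta2p(1-p)x$ in probability.}
\begin{proof}
The upper bound follows from \eqref{eq:first} and Markov's inequality. For the lower bound, let $\epsilon>0$ be small and put $t=(1-p)(x+\epsilon)$. Then Proposition~\ref{prop:existence} applies, and every set which it provides has $N\sigma_S^2\ge x$. With high probability, therefore,
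\[
\tfrac1N\log Z(x)\ge H(p)-\tfrac\beta2p(1-p)(x+\epsilon)-2\epsilon .
\]
Let $\epsilon\to0$.
\end{proof}
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:GTZ}]
Complete $F$ to a Haar distributed orthogonal or unitary matrix by adding $N-d$ rows $F'$. Then $F'$ is a random Parseval frame, and
\[
\sigma_S^2(F)=1-\|F_{S^c}\|^2=\sigma_{S^c}^2(F').
\]
So we may assume $d\le N/2$. It suffices to prove the claim along any sequence of pairs $(d,N)$ with $N\to\infty$. Passing to a subsequence, we may assume that $d/N\to p\in[0,\frac12]$, and that $d$ is constant or tends to infinity.

Suppose $p>0$. The inequality $-\log u\ge1-u$ gives $H(p)\ge2p(1-p)$. So $x_*(p)\ge2$, and Theorem~\ref{thm:main} applies.

Suppose $p=0$. Then $\|GG^*\|/N\to1$ in probability by \ref{W2}, so by \eqref{eq:dictionary} it is enough to find $S$ with $W_S\succ\frac54\Id$. If $d\to\infty$, apply Proposition~\ref{prop:existence} with $t=\frac54$ to the first $2d$ columns of $G$. This is allowed because $\frac\beta2\cdot\frac12\cdot\frac54\le\frac58<\log2$. If $d$ is constant, each of $\lfloor N/d\rfloor$ disjoint sets $S$ succeeds independently with a fixed positive probability.
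\end{proof}

\subsection{The Mean Squared Error}

Suppose the coefficients indexed by $S$ are corrupted by white noise of unit variance. The mean squared error of the reconstruction is then $\|F_S^{-1}\|_{\HS}^2$.

\begin{thm}\label{thm:HS}
For each $p\in(0,1)$ there are constants $0<c_p<C_p$ with the following property. If $d/N\to p$, then a random Parseval frame satisfies
\[
c_pN^{3/2}\le\min_S\|F_S^{-1}\|_{\HS}^2\le C_pN^{3/2}
\]
with high probability.
\end{thm}

\begin{proof}
By \eqref{eq:dictionary} and \ref{W2}, with high probability the ratio $\|F_S^{-1}\|_{\HS}^2/(N\tr W_S^{-1})$ lies between two positive constants depending only on $p$, for all $S$ at once. So we must show that $\min_S\tr W_S^{-1}$ has order $\sqrt N$. The upper bound follows from Proposition~\ref{prop:existence} with $t=1-p$ and small $\epsilon$, by the third condition in $E_S$.

For the lower bound, let $m=\lceil4\sqrt N\,\rceil$ and $k=d-m$. Let $W'\sim\Wish(k,d)$ be a fixed principal submatrix of $W_S$. Interlacing gives $\tr W_S^{-1}\ge\tr(W')^{-1}$. For $W'$ we have $a\le\frac\beta2m$, so the inequality $\tr(W')^{-1}\le k/(2m)$ implies $U\ge\beta k/4$. By Lemma~\ref{lem:parts} and \eqref{eq:EJ},
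\[
\PP\Bigl(\tr W_S^{-1}\le\frac k{2m}\Bigr)\le\exp\Bigl(-\frac{\beta k(m-3)^2}{16\,d}\Bigr)=e^{-\beta N+o(N)} .
\]
There are at most $2^N$ sets $S$, and $\log2<1\le\beta$. So with high probability $\tr W_S^{-1}>k/(2m)\sim p\sqrt N/8$ for every $S$.
\end{proof}

\begin{remark}
For the Parseval frame given by the cut space of a connected graph, $\|F_S^{-1}\|_{\HS}^2$ is the total stretch of the spanning tree $S$. The minimum is then at most $N$ times a power of $\log N$~\cite{EEST}. Theorem~\ref{thm:HS} shows that no such bound holds for general real frames.
\end{remark}

\section{A Length--Width Inequality for Real Frames}\label{sec:LW}

Theorem~\ref{thm:main} gives the GTZ bound over both fields, although the conjecture is false over $\C$. In this section we prove a consequence of the conjecture which does distinguish the two fields.

Let $F$ be any frame. If $F_S$ is invertible, let $A_S:=F_S^{-1}F_{S^c}$. This matrix is unchanged when $F$ is multiplied on the left by an invertible matrix. When $F$ is Parseval, $\sigma_S^{-2}=1+\|A_S\|^2$. So the GTZ conjecture says that $\min_S\|A_S\|^2\le N-1$ for every real frame.

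Fix an index $e$ such that $f_e$ is nonzero and lies in the span of the other vectors. With $S$ ranging over bases, define the \emph{length} and \emph{width} at $e$ by
\[
\ell:=\min_{S\not\ni e}\|\text{column $e$ of }A_S\|^2,\qquad
\omega:=\min_{S\ni e}\|\text{row $e$ of }A_S\|^2 .
\]

\begin{thm}\label{thm:LW}
For every real frame and every such index, $\ell\,\omega\le N-1$.
\end{thm}

For the frame of a graph, delete the edge $e$. Then $\ell$ is the distance between its endpoints and $\omega$ is the size of a smallest cut separating them. The theorem becomes the inequality of Moore and Shannon~\cite{MS}, whose combinatorial extensions were studied by Lehman~\cite{Leh}. Equality holds, for example, when the endpoints are joined by $\omega$ disjoint paths of length $\ell$ and there are no further edges.

\begin{remark}
The GTZ conjecture would imply Theorem~\ref{thm:LW}. Replace $f_e$ by $m$ copies of $sf_e$, where $0<s^2<\omega/(N-1)$. For the new frame the conjectured bound on $\|A_S\|^2$ is $N+m-2$. A basis containing one of the copies has a row of squared norm at least $m-1+\omega/s^2>N+m-2$. A basis containing none has $\|A_S\|^2\ge ms^2\ell$. So the conjecture gives $ms^2\ell\le N+m-2$. Now let $m\to\infty$ and then $s^2\to\omega/(N-1)$.
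\end{remark}

\begin{example}
All $2\times2$ minors of the complex frame $(1,0),\,(0,1),\,(1,1),\,(1,e^{i\pi/3})$ have modulus one, and hence so do all entries of every $A_S$. So $\ell\,\omega=4>3=N-1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:LW}]
All coordinate vectors below are indexed by the $N-1$ indices $j\ne e$. Let
\[
\mathcal X:=\Bigl\{c:\sum_jc_jf_j=f_e\Bigr\},\qquad
\mathcal Y:=\bigl\{(\langle u,f_j\rangle)_j:u\in\R^d\bigr\}.
\]
For $y=(\langle u,f_j\rangle)_j$, put $\nu(y):=\langle u,f_e\rangle$. Then $\nu(y)=\langle c,y\rangle$ for every $c\in\mathcal X$. Let $\mathcal X_0\subset\mathcal X$ be the finite set of columns in the definition of $\ell$. Let $\mathcal Y_0\subset\{y\in\mathcal Y:\nu(y)=1\}$ be the finite set of rows in the definition of $\omega$. Both are padded with zeros.

Say that $c$ is \emph{compatible} with $y$ if $c_jy_j\ge0$ for all $j$, and that $c$ \emph{conforms} to $y$ if $c_jy_j>0$ whenever $c_j\ne0$. Every vector in a subspace of $\R^N$ is a sum of vectors of minimal support in that subspace which conform to it~\cite{Roc}. Applied to the kernel and to the row space of $F$, this gives two facts.
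\begin{enumerate}[label=(\roman*)]
\item For each $\bar c\in\mathcal X$, some $c\in\mathcal X_0$ conforms to $\bar c$.
\item For each $y\in\mathcal Y$ with $\nu(y)>0$, there are $b^k\in\mathcal Y_0$ conforming to $y$ and $\pi_k>0$ such that $\sum_k\pi_k=\nu(y)$ and $\sum_k\pi_k|b^k_j|\le|y_j|$ for all $j$.
\end{enumerate}

Choose $0<\delta\le K$ so that $|b_j|\le1/\delta$ on $\mathcal Y_0$ and $|c_j|\le K$ on $\mathcal X_0$. For $y\in\mathcal Y$, define
\begin{align*}
m_j^-(y)&:=\max\bigl(\{\delta\}\cup\{|c_j|:c\in\mathcal X_0\text{ conforms to }y\}\bigr),\\
m_j^+(y)&:=\max\bigl(\{\delta\}\cup\{|c_j|:c\in\mathcal X_0\text{ is compatible with }y\}\bigr).
\end{align*}
Let $y'$ be sufficiently close to $y$. A vector conforming to $y$ also conforms to $y'$, and a vector compatible with $y'$ is also compatible with $y$. So the nonempty box $B(y):=\prod_j[m_j^-(y),m_j^+(y)]$ contains $B(y')$, and $y\mapsto B(y)$ has closed graph.

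For $M\in[\delta,K]^{N-1}$, let $O(M)$ be the set of maximizers of $\nu$ on $\{y\in\mathcal Y:|y_j|\le M_j\text{ for all }j\}$. It is nonempty and convex. The maximum value is continuous in $M$, so $M\mapsto O(M)$ has closed graph. Apply Kakutani's fixed point theorem~\cite{Kak} to $(M,y)\mapsto B(y)\times O(M)$ on the compact convex set $[\delta,K]^{N-1}\times(\mathcal Y\cap[-K,K]^{N-1})$. We obtain a pair with
\[
y\in O(M)\qquad\text{and}\qquad m_j^-(y)\le M_j\le m_j^+(y)\quad\text{for all }j .
\]
Since $f_e\ne0$, we have $\nu(y)>0$.

\emph{The length is at most $\nu(y)$.} Linear programming duality gives $\bar c\in\mathcal X$ with $\sum_jM_j|\bar c_j|=\nu(y)=\langle\bar c,y\rangle$. Hence $y_j=M_j\operatorname{sgn}\bar c_j$ whenever $\bar c_j\ne0$. Take $c$ as in (i). It conforms to $y$, so $|c_j|\le m_j^-(y)\le M_j$. Therefore
\[
\ell\le\|c\|^2\le\sum_jM_j|c_j|=\langle c,y\rangle=\nu(y).
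\]

\emph{The width is at most $(N-1)/\nu(y)$.} Take $b^k$ and $\pi_k$ as in (ii). We claim that $|b_j^k|\le1/m_j^+(y)$. This is clear if $m_j^+(y)=\delta$. Otherwise some $c'\in\mathcal X_0$ compatible with $y$ has $|c_j'|=m_j^+(y)$. All terms of the sum $\sum_ic_i'b_i^k=1$ are then nonnegative, and the claim follows. Consequently
\[
\nu(y)\,\omega\le\sum_k\pi_k\|b^k\|^2\le\sum_j\frac{|y_j|}{m_j^+(y)}\le\sum_j\frac{M_j}{m_j^+(y)}\le N-1 .
\]
The two bounds together give $\ell\,\omega\le N-1$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The GTZ conjecture remains open, and Theorem~\ref{thm:main} indicates one reason why it is difficult. Even for a typical frame, a proof has to produce a basis from an exponentially small family. Our argument shows that this family is nonempty but does not locate a member. Can a polynomial-time algorithm find a basis with $\sigma_S^2\ge N^{-2+c}$ in a random frame, for some fixed $c>0$?

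We have prescribed the frame operator but not the norms. We expect Theorem~\ref{thm:main} to hold, with the same constant, for uniformly random equal-norm Parseval frames. For $S=\{1,\dots,d\}$, the number $\sigma_S^2$ is the eigenstep $\mu_{dd}$, so in the complex case it is a coordinate on the moment polytope of~\cite{NS}. That description concerns one ordering of the frame at a time, while a second moment argument needs the joint law of two overlapping bases.

Finally, Theorem~\ref{thm:HS} places the worst case of $\min_S\|F_S^{-1}\|_{\HS}^2$ between the orders $N^{3/2}$ and $N^2$ when $d$ is proportional to $N$. Are random frames the worst real frames for this quantity, up to a constant factor?

\end{document}
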